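# Wild Character Stacks in Arbitrary Dimension via the AKSZ Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct shifted Poisson structures on the derived moduli stacks of Stokes $G$-local systems on compact complex manifolds of any dimension, for any connected reductive group, simple normal crossing divisor and good, possibly ramified, irregular class. We prove that these structures form a local system under admissible deformations, extending Boalch's theorem for curves. We then construct symplectic leaves by fixing the formal monodromy, and show that after a toroidal blow-up and a choice of flags this can be done for every Stokes local system. In the tame case this removes both hypotheses in the construction of Pantev and Toën: the bound on the number of branches and the strictness of the monodromy.

# Chapter 1. Introduction

A flat connection with irregular singularities is determined by a local system together with filtrations recording the growth of its flat sections near the poles. On a curve, the moduli spaces of such *Stokes local systems* are the wild character varieties. Boalch [B14], and Boalch–Yamakawa [BY] for ramified poles, showed that they are Poisson, with symplectic leaves obtained by fixing the formal monodromy. Boalch also showed that they form a local system of Poisson varieties when the curve and the irregular types vary admissibly.

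In higher dimension the moduli spaces were constructed, as derived stacks, by Porta and Teyssier [PoT], who leave their shifted symplectic geometry as an expectation. The picture is incomplete even for tame local systems. Pantev and Toën [PT, Problem 4.1] ask for the symplectic leaves of the stack of local systems on an open variety. They construct them when the boundary has at most double crossings and the local monodromies satisfy a *strictness* condition.

We prove versions of all three of Boalch's statements in every dimension. Our method comes from Calaque, Haugseng and Scheimbauer [CHS]. They treat the AKSZ transgression of a symplectic form as an operation compatible with cutting a manifold into pieces, and reduce its non-degeneracy on each piece to Poincaré–Lefschetz duality. We run this argument with a target that varies constructibly over the manifold.

## 1.1. The One-Dimensional Story

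Consider a pole on a curve, and let $H\subseteq G$ be the centralizer of its irregular type. Replace the pole by its circle of directions. Over a general direction the Stokes filtration is a reduction to a parabolic subgroup $P$ with Levi quotient $H$. Now fill the circle with a punctured disc, Boalch's *halo*, and put the associated graded $H$-local system there. A Stokes local system becomes a torsor under a constructible sheaf of groups, with stalks
$$G\longleftarrow P\longrightarrow H$$
outside, on and inside the circle.

The Lie algebra of this sheaf is Verdier self-dual. Transgression over the punctured surface therefore gives a Lagrangian morphism, and so a Poisson structure. Filling in the puncture gives a symplectic leaf.

## 1.2. Overview of Results

Let $X$ be a compact complex manifold of dimension $d$, let $D$ be a simple normal crossing divisor, and let $\Theta$ be a good irregular class for a connected reductive group $G$. We allow $\Theta$ to include real weights, as for filtered local systems. In §3.2 we define the stack $\mathrm{St}(X,\Theta)$ of Stokes local systems and a stack $\partial\mathrm{St}(X,\Theta)$ of formal data along $D$.

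**Theorem A** (see §3.3). *The stack $\partial\mathrm{St}(X,\Theta)$ is $(3-2d)$-shifted symplectic, and $\mathrm{St}(X,\Theta)\to\partial\mathrm{St}(X,\Theta)$ is Lagrangian. Hence $\mathrm{St}(X,\Theta)$ is $(2-2d)$-shifted Poisson.*

An *admissible family* consists of a proper holomorphic submersion $\mathcal X\to\mathcal B$, a relative simple normal crossing divisor, and a good irregular class on the total space.

**Theorem B** (see §4.2). *For an admissible family, the Lagrangian morphisms of Theorem A form a local system over $\mathcal B$. In particular, $\pi_1(\mathcal B,b)$ acts on $\mathrm{St}(\mathcal X_b,\Theta_b)$ by Poisson automorphisms.*

Next we fix the formal monodromy.

**Theorem C** (see §5.1). *Let $E$ be a $\mathbb C$-point of $\mathrm{St}(X,\Theta)$. Suppose that $E$ has semisimple formal monodromy, or that $D$ is smooth. Then there is a Lagrangian morphism $\Lambda_E\to\partial\mathrm{St}(X,\Theta)$ such that the $\mathbb C$-points of the $(2-2d)$-shifted symplectic stack*
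$$\mathrm{Leaf}(E)=\mathrm{St}(X,\Theta)\times_{\partial\mathrm{St}(X,\Theta)}\Lambda_E$$
*are the Stokes local systems whose formal data are locally isomorphic to those of $E$.*

The hypothesis on $E$ can always be arranged.

**Theorem D** (see §5.3). *Suppose $\Theta$ has zero weights, and let $E$ be any $\mathbb C$-point of $\mathrm{St}(X,\Theta)$. There exist a toroidal modification $X'\to X$, a class $\Theta'$ obtained by adding weights to the pullback of $\Theta$, and a lift $E'\in \mathrm{St}(X',\Theta')$ of $E$ with semisimple formal monodromy. Thus $E$ lies in the image of the symplectic stack $\mathrm{Leaf}(E')$.*

*If $\Theta=0$, then $\mathrm{Leaf}(E')$ is a generalized symplectic leaf of $\mathrm{Loc}_G(X\smallsetminus D)$ in the sense of* [PT]*. On it, the semisimple parts of the monodromies around $D$ are conjugate to those of $E$.*

**Remark 1.2.1** (Related works). Arinkin, Pantev and Toën have announced in lectures [APT] a pushforward formalism for shifted symplectic structures on constructible families of stacks, with Poisson and symplectic structures on moduli of Stokes data in any dimension as an application. That idea, and the announcement of results like Theorems A and C, are theirs. We know of no written proofs, and the later paper [PoT] still presents these structures as expected. Theorems B and D do not appear in the abstract [APT], and to our knowledge they are new.

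Shende–Takeda [ST] treat curves using Calabi–Yau categories, and Christ–Lampetti [CL] treat constructible sheaves in any dimension. The boundary case of the AKSZ construction is due to Calaque [Cal], and the Lagrangian correspondence $BG\leftarrow BP\to BH$ appears in [Saf]. Proposition 3.3.1 is a topological relative of the duality between moderate growth and rapid decay [Sab]. For $\mathrm{GL}_n$, the deformation invariance of Stokes data, without Poisson structures, goes back to Mochizuki [Moc].

**Remark 1.2.2.** We work with torsors, and do not treat the perfect complexes also allowed in [PoT]. For $d=1$ we do not compare our forms with the quasi-Hamiltonian formulas of [B14]. When $\Theta\ne0$, the stack in Theorem D is constructed as a leaf of $\mathrm{St}(X',\Theta')$, and we make no claim about the Poisson properties of its map to $\mathrm{St}(X,\Theta)$.

## 1.3. Notation

- Stacks are derived Artin stacks locally of finite presentation over $\mathbb C$.
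- We fix a non-degenerate invariant symmetric form on $\mathfrak g$, and a maximal torus $T$ with Weyl group $W$.
- $D=\bigcup_{i\in I}D_i$ with each $D_i$ smooth, and $I(x)=\{i:x\in D_i\}$.
- Spaces, subsets and triangulations are subanalytic.
- A pairing $\mathcal F\otimes\mathcal F'\to\mathbb C[s]$ of constructible complexes on a manifold is *perfect* if it induces $\mathcal F\simeq R\mathcal Hom(\mathcal F',\mathbb C[s])$.

The results we quote are collected in Appendix A.

# Chapter 2. The AKSZ Construction with Constructible Coefficients

We define the transgression in §2.1 and give a local criterion for its non-degeneracy in §2.2. A constant sheaf gives back the case of [PTVV, Cal, CHS].

## 2.1. Transgression

Let $K$ be the face poset of a triangulation of a space $M$. A functor $F$ from $K$ to stacks defines a sheaf on $M$ whose value on the open star of $\sigma$ is $F_\sigma$. We call this a *constructible sheaf of stacks*, and identify it with its refinements. The maps $F_\sigma\to F_\tau$ for $\sigma\le\tau$ are its *generization maps*. For compact $M$ the sections $\Gamma(M,F)=\lim_KF_\sigma$ form a stack, as the limit is finite.

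Write $\Omega(Y)$ for the complex such that $\mathrm{Map}(\mathbb C,\Omega(Y)[s])$ is the space of closed $2$-forms of degree $s$ on $Y$. An *$s$-presymplectic structure* on $F$ is a point of $\lim_\sigma\mathrm{Map}(\mathbb C,\Omega(F_\sigma)[s])$.

**Construction 2.1.1.** Let $M$ be compact and put $Y=\Gamma(M,F)$. Pulling back an $s$-presymplectic structure along the projections $Y\to F_\sigma$ gives a point in the limit of the constant diagram $\mathrm{Map}(\mathbb C,\Omega(Y)[s])$. This is a map
$$C_*(M)\longrightarrow\Omega(Y)[s],$$
natural for inclusions of subcomplexes. For $M_0\subseteq M$ and $Y_0=\Gamma(M_0,F)$, taking cofibres gives
$$C_*(M,M_0)\longrightarrow\mathrm{fib}\big(\Omega(Y_0)\to\Omega(Y)\big)[s+1].$$
A relative $n$-cycle thus determines a closed $2$-form of degree $s-n+1$ on $Y_0$, and an isotropic structure on $Y\to Y_0$.

For our sheaves, presymplectic structures involve no higher coherences.

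**Lemma 2.1.2.** *For a linear algebraic group $P$, the space of closed $2$-forms of degree $2$ on $BP$ is the discrete set $(\mathrm{Sym}^2\mathfrak p^*)^P$.*

*Proof.* Since $\mathbb L_{BP}=\mathfrak p^*[-1]$, the Hodge filtration on $\Omega(BP)[2]$ has graded pieces $R\Gamma(P,\mathrm{Sym}^k\mathfrak p^*)[4-2k]$ for $k\ge2$. These lie in degrees $\ge0$, and in degrees $\ge2$ when $k>2$. ∎

So if every stalk of $F$ has the form $BP$, a $2$-presymplectic structure is a family of invariant forms preserved by generization.

## 2.2. Non-Degeneracy

A $\mathbb C$-point of $F_\sigma$ defines a section of $F$ on the star of $\sigma$. Along any section, the tangent complexes form a constructible complex $\mathcal T$, and the underlying $2$-forms give a pairing $\mathcal T\otimes\mathcal T\to\mathbb C[s]$.

**Definition 2.2.1.** On a manifold, $F$ is *non-degenerate* if this pairing is perfect for every $\mathbb C$-point of every stalk. On a manifold with boundary, we require this in the interior, and we also require $F$ to be pulled back from the boundary on some collar.

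**Theorem 2.2.2.** *Let $M$ be a compact oriented topological $n$-manifold with boundary, and let $F$ be $s$-presymplectic and non-degenerate. Then $\Gamma(\partial M,F)$ is $(s-n+1)$-shifted symplectic, and $\Gamma(M,F)\to\Gamma(\partial M,F)$ is Lagrangian.*

*Proof.* Apply Construction 2.1.1 to the fundamental class. The complexes involved are perfect, so non-degeneracy can be checked at $\mathbb C$-points.

Tangent complexes commute with finite limits. The tangent complex of $\Gamma(M,F)$ at a section is therefore $R\Gamma(M,\mathcal T)$, and the relative tangent complex is $R\Gamma(M,\partial M;\mathcal T)$. The underlying $2$-form is natural for maps of pointed stacks. Hence the pairing induced by the isotropic structure is the limit over $K$ of the pairings on the stalks, evaluated on the fundamental class:
$$R\Gamma(M,\partial M;\mathcal T)\otimes R\Gamma(M,\mathcal T)\to C^*(M,\partial M)[s]\to\mathbb C[s-n].$$
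Because of the collar, the two factors are $R\Gamma_c$ and $R\Gamma$ of $\mathcal T$ on the interior. There $\mathcal T$ is self-dual, so the pairing is perfect by Verdier duality.

A section over $\partial M$ extends over the collar. Its tangent complex is self-dual, because the pullback to the open collar is. Verdier duality on the closed manifold $\partial M$ then shows that $\Gamma(\partial M,F)$ is symplectic. ∎

# Chapter 3. From Irregular Classes to Lagrangian Morphisms

We now construct the sheaf to which Theorem 2.2.2 will be applied. We explain the plan in §3.1, carry it out in §3.2, and prove non-degeneracy in §3.3.

## 3.1. Adding Halos: Idea

At a crossing of $D_1$ and $D_2$, a root can be irregular along $D_1$ but not along $D_2$. It then belongs to the formal data along $D_2$, and must keep its Stokes condition there. The boundary data therefore cannot be just the fully graded local system. We give each $D_i$ its own halo, let the halos cross transversally, and remove a root exactly in the halos along which it is singular.

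## 3.2. Adding Halos: Details

**Construction 3.2.1.** Let $f_i$ be the canonical section of $\mathcal O(D_i)$, and choose real analytic Hermitian metrics on these line bundles. Put
$$X^+=\Big\{(x,v)\in\bigoplus_i\mathcal O(D_i)\ :\ |v_i|\le1,\ f_i(x)=|f_i(x)|\,v_i\Big\},$$
with projection $\pi:X^+\to X$. Changing the metrics only rescales the $v_i$.

The subspace $\widetilde X$ where all $|v_i|=1$ is the real oriented blow-up of $X$. Let $X^\circ$ be the open subset where all $v_i\ne0$. Normalizing the $v_i$ gives a retraction $\kappa:X^\circ\to\widetilde X$. We write $A(y)=\{i:|v_i|<1\}$ for the set of halos containing $y$.

Choose holomorphic coordinates at $x$ with $D_i=\{z_i=0\}$, and the corresponding unit frames of the $\mathcal O(D_i)$. For $i\in I(x)$ put
$$t_i=|z_i|+|v_i|-1,\qquad\vartheta_i=\arg v_i.$$
The $i$th halo is $\{t_i<0\}$. The functions $(1+t_i)e^{\sqrt{-1}\vartheta_i}$ and the remaining $z_j$ are coordinates on the preimage of a polydisc. So $X^+$ is a closed topological $2d$-manifold. Preimages of connected open sets are connected and meet $X\smallsetminus D$, so the complex orientation extends to $X^+$.

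Let $\mathcal J$ be the sheaf of polar parts on $\widetilde X$. Its stalk at a point $\theta$ over $x$ consists of the convergent Laurent–Puiseux series in the $z_i$, $i\in I(x)$, with holomorphic dependence on the other coordinates, modulo those without poles.

**Definition 3.2.2.** An *irregular class* $\Theta$ is a section of the quotient sheaf
$$\Big((\mathfrak t\otimes\mathcal J)\times\prod_i(\mathfrak t_{\mathbb R})_{\widetilde X\cap\pi^{-1}D_i}\Big)\Big/W .$$
A representative at $\theta$ is thus a pair $q=(Q,(w_i)_{i\in I(x)})$, and we call the $w_i$ the *weights*. The class is *good* if at every point, and for every root $\alpha$, the germ $\alpha(Q)$ is either zero or represented by $z^{-m}u$ with $0\ne m\in\mathbb Q_{\ge0}^{I(x)}$ and $u$ a unit.

We write $m(\alpha)$ for this exponent, with $m(\alpha)=0$ if $\alpha(Q)=0$, and $S(\alpha)\subseteq I(x)$ for its support. If $S(\alpha)\neq\emptyset$, the *phase*
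$$c_\alpha=e^{-\sqrt{-1}\sum m_i\vartheta_i}\,u/|u|$$
is a continuous function near $\kappa^{-1}(\theta)$.

**Lemma 3.2.3.** *Suppose $\alpha$, $\beta$ and $\alpha+\beta$ are roots. Then $m(\alpha)$ and $m(\beta)$ are comparable for the componentwise order. If $m(\beta)<m(\alpha)$, then $\alpha+\beta$ has the same exponent as $\alpha$, and the same phase at $\theta$. If $m(\beta)=m(\alpha)$, then $m(\alpha+\beta)\le m(\alpha)$. If in this case both phases at $\theta$ have negative real part, then equality holds and $\mathrm{Re}\,c_{\alpha+\beta}(\theta)<0$.*

*Proof.* If the exponents were incomparable, then $z^{-m(\alpha)}$ and $z^{-m(\beta)}$ would be two distinct minimal monomials of $(\alpha+\beta)(Q)$. A good germ has only one. The other claims follow by adding leading coefficients. ∎

**Definition 3.2.4.** Let $y\in X^\circ$ lie over $x$, and let $q$ be a representative at $\kappa(y)$. A root $\alpha$ is *present at $y$* if:

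1. either $S(\alpha)=\emptyset$, or $S(\alpha)\cap A(y)=\emptyset$ and $\mathrm{Re}\,c_\alpha(y)<0$;
2. $\alpha(w_i)\ge0$ for all $i\in I(x)\smallsetminus S(\alpha)$, with equality when $i\in A(y)$.

Let $\mathfrak p_y(q)$ be the sum of $\mathfrak t$ and the root spaces present at $y$.

A point $y'$ near $y$ satisfies $A(y')\supseteq A(y)$. We say that a root present at $y$ is *killed* at $y'$ if $S(\alpha)\cap A(y')\ne\emptyset$, or if $\alpha(w_i)>0$ for some $i\in A(y')\smallsetminus S(\alpha)$. The roots that are not killed are still present at $y'$.

**Lemma 3.2.5.** *The space $\mathfrak p_y(q)$ is the Lie algebra of a connected subgroup $P_y(q)=H\ltimes U$, where $H$ is the centralizer of $q$ and $U$ is unipotent. Projection along the killed root spaces integrates to a homomorphism $P_y(q)\to P_{y'}(q)$. These homomorphisms are transitive and preserve the invariant form.*

*Proof.* Let $\alpha$ and $\beta$ be present, with $\alpha+\beta$ a root. By Lemma 3.2.3, $S(\alpha+\beta)=S(\alpha)\cup S(\beta)$, and the phase of $\alpha+\beta$ has negative real part if this set is non-empty. Hence $\alpha+\beta$ is present. So the present roots form a closed set. Its symmetric part consists of the roots vanishing on $q$, which gives the first claim.

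The same formula shows that $\alpha+\beta$ is killed exactly when $\alpha$ or $\beta$ is. Moreover, the negative of a killed root is not present at $y$. The killed roots thus generate a normal unipotent subgroup, whose Lie algebra lies in the radical of the form. The other roots give a complementary subgroup, contained in $P_{y'}(q)$. Transitivity is immediate on root spaces. ∎

**Construction 3.2.6.** Define an algebraic groupoid whose objects are the representatives $q$ at $\kappa(y)$, with
$$\mathrm{Hom}(q,q')=nP_y(q)\quad\text{for any }n\in N_G(T)\text{ with }nq=q'.$$
This is well defined, since the stabilizer of $q$ in $N_G(T)$ lies in $H$ by (A4). Let $\mathcal G_y\simeq BP_y(q)$ be the associated stack.

The homomorphisms of Lemma 3.2.5 are $N_G(T)$-equivariant and restrict to the identity on $H$. They therefore define strictly transitive functors between these groupoids. Cover $\widetilde X$ by finitely many subanalytic sets on which representatives exist. Triangulate $X^+$ compatibly with their preimages and with the conditions in Definition 3.2.4. We obtain a constructible sheaf $\mathcal G$ on $X^\circ$, which is $2$-presymplectic by Lemmas 2.1.2 and 3.2.5.

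**Definition 3.2.7.** Let $M\subseteq X^\circ$ be the manifold with boundary where all $|v_i|\ge\frac12$. Put
$$\mathrm{St}(X,\Theta)=\Gamma(M,\mathcal G),\qquad\partial\mathrm{St}(X,\Theta)=\Gamma(\partial M,\mathcal G).$$

**Remark 3.2.8.** The fibres of $\kappa:M\to\widetilde X$ are cubes, on which $\mathcal G$ depends only on $A(y)$. Sections over such a cube are the stalk at its vertex in $\widetilde X$. By proper base change,
$$\mathrm{St}(X,\Theta)\simeq\Gamma(\widetilde X,\mathcal G).$$
The same holds with $\frac12$ replaced by any $\varepsilon>0$, so sections extend uniquely to $X^\circ$.

For $G=\mathrm{GL}_n$ and zero weights, $P_\theta(q)$ is the automorphism group of a split filtered vector space, with the irregular values ordered by growth at $\theta$. Generization on $\widetilde X$ is induction of filtrations. We thus recover the Stokes filtered local systems of [Moc, Sab], and the part of the stack $\mathbf{St}^{\mathrm{flat}}$ of [PoT] with the given graded ranks.

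## 3.3. Self-Duality

**Proposition 3.3.1.** *The sheaf $\mathcal G$ is non-degenerate on $X^\circ$.*

*Proof.* Fix $y$ and a representative $q$. Near $y$ the tangent complex is the shift by $1$ of
$$(\mathfrak t\otimes\mathbb C)\oplus\bigoplus_\alpha\mathfrak g_\alpha\otimes\mathbb C_{Z_\alpha},$$
where $Z_\alpha$ is the locally closed set on which $\alpha$ is present. We must show that $\mathbb C_{Z_\alpha}\otimes\mathbb C_{Z_{-\alpha}}\to\mathbb C$ is perfect. On $\mathbb R$ the pairing of $\mathbb C_{[0,\infty)}$ with $\mathbb C_{(0,\infty)}$ is perfect, and we reduce to external products of this example.

If $S(\alpha)$ meets $A(y)$, or $\alpha(w_i)\ne0$ for some $i\in A(y)\smallsetminus S(\alpha)$, then both sets are empty near $y$. Otherwise $Z_\alpha$ is cut out by the following conditions.

- For each $i\in I(x)\smallsetminus S(\alpha)$ with $\alpha(w_i)\ne0$: $t_i\ge0$ if $\alpha(w_i)>0$, and $t_i>0$ if $\alpha(w_i)<0$.
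- If $S(\alpha)\ne\emptyset$, put $t_\alpha=\min_{i\in S(\alpha)}t_i$. Then either $t_\alpha>0$, or $t_\alpha=0$ and $\mathrm{Re}\,c_\alpha<0$.

Replace the coordinates $(t_i)_{i\in S(\alpha)}$ by $t_\alpha$ and their differences. If $S(\alpha)=\emptyset$ or $\mathrm{Re}\,c_\alpha(y)\ne0$, each condition is a half-line in its own coordinate. Replacing $\alpha$ by $-\alpha$ exchanges open and closed half-lines, so we are done.

Suppose $\mathrm{Re}\,c_\alpha(y)=0$, and choose $i\in S(\alpha)$. The derivative of $\arg c_\alpha$ in $\vartheta_i$ is continuous, and equals $-m_i(\alpha)\neq0$ at $y$. We may therefore use $a=\mathrm{Re}\,c_\alpha$ as a topological coordinate in place of $\vartheta_i$. In the $(t_\alpha,a)$-plane the two sets are
$$\{t_\alpha>0\}\cup\{t_\alpha=0,\ \mp a>0\}.$$
A homeomorphism of the plane that bends the half-plane into a quadrant takes them to $[0,\infty)\times(0,\infty)$ and $(0,\infty)\times[0,\infty)$. The pairing is again an external product of perfect pairings. ∎

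*Proof of Theorem A.* Choose a piecewise linear isotopy of $[0,1]$, fixed near the endpoints, that translates a neighbourhood of $\frac12$. Applying it to all the $|v_i|$ gives a two-sided collar of $\partial M=\{\min|v_i|=\frac12\}$. It preserves $\kappa(y)$ and $A(y)$, so $\mathcal G$ is pulled back from $\partial M$ on this collar. Theorem 2.2.2 now applies with $s=2$ and $n=2d$, and (A1) gives the Poisson structure. ∎

# Chapter 4. Isomonodromy

The Stokes walls change their combinatorial type in an admissible family, so Theorem B is not a matter of topological triviality. In §4.1 we compute sections along an interval crossing the walls, and in §4.2 we deduce the theorem. Such intervals play a similar role for $\mathrm{GL}_n$ in [Moc, PoT].

## 4.1. Crossing Walls

**Lemma 4.1.1.** *Let $H\subseteq G$ be connected reductive and contain $T$. Let $\mathcal P$ be a constructible sheaf of subgroups of $G$ on a compact interval $J$, with stalks $H\ltimes U_\tau$, where $U_\tau$ is unipotent and generated by root subgroups. Suppose each root occurs in $U_\tau$ for all $\tau$, for no $\tau$, or exactly for the $\tau$ strictly on one side of some interior point. Then*
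$$B\Big(\bigcap_\tau\mathcal P_\tau\Big)\longrightarrow\Gamma(J,B\mathcal P)$$
*is an equivalence.*

*Proof.* The special points divide $J$ into intervals with groups $P_0,\dots,P_k$, and the stalk between consecutive intervals is $P_\nu\cap P_{\nu+1}$. So $\Gamma(J,B\mathcal P)$ is the iterated fibre product of the $B(P_\nu\cap P_{\nu+1})$ over the $BP_\nu$. Put $P'=P_0\cap\dots\cap P_\nu$ and $P''=P_\nu\cap P_{\nu+1}$. By induction it suffices to show that
$$BP'\times_{BP_\nu}BP''=[P'\backslash P_\nu/P'']$$
equals $B(P'\cap P'')$, that is, that $P_\nu=P'P''$.

A root of $P_\nu$ cannot be absent both on an earlier interval and on the next one. So the unipotent radicals satisfy $\mathfrak u_\nu=\mathfrak u'+\mathfrak u''$, and $U'U''$ is open in $U_\nu$. It is also closed, being an orbit of a unipotent group on an affine variety. Hence it equals $U_\nu$. ∎

## 4.2. Admissible Families

*Proof of Theorem B.* The constructions of §3.2 on the total space restrict to those on the fibres. Let $L$ be either $M$ or $\partial M$ for the total space, and let $p:L\to\mathcal B$ be the proper projection. By (A2), $p_*\mathcal G$ is constructible, with stalks the sections over the fibres. We show that its generization maps are equivalences.

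Each generization map is realized along a subanalytic path. So we pull back to a path with parameter $\beta\ge0$. By proper base change it suffices to find, for each $y\in L$ over $\beta=0$, arbitrarily small neighbourhoods $V$ with
$$\Gamma(V,\mathcal G)\simeq\Gamma(V\cap\{\beta>0\},\mathcal G).\tag{4.1}$$
This is clear away from the divisor. Otherwise choose a representative near $y$, so that $\mathcal G=B\mathcal P$ there. Call a root *critical* if $S(\alpha)\ne\emptyset$ and $\mathrm{Re}\,c_\alpha(y)=0$.

Consider the flow that adds $\tau$ to every $\vartheta_i$. Along it, $\arg c_\alpha$ has derivative $-\sum_im_i(\alpha)<0$ at $y$. Take $V=J\times R\times C$, where:

- $J$ is a compact interval for the flow;
- $R$ is a box in the coordinates $t_i$, intersected with the locus defining $L$;
- $C$ is a box in the remaining coordinates, including $\beta$.

Choose $J$ first, and then $R$ and $C$ small. Then for a critical root $\mathrm{Re}\,c_\alpha$ changes sign exactly once, in the interior, on every segment $J\times\{\ast\}$. The real parts of the other phases have constant sign on $V$.

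Let $\mathcal P'\subseteq\mathcal P$ have as its stalk the intersection of the stalks of $\mathcal P$ along the segment through the given point. Explicitly, we delete each critical root $\alpha$ on the locus $t_\alpha=0$. This is a subsheaf of groups, and it is pulled back from $R$.

By Lemma 4.1.1, $B\mathcal P'\to B\mathcal P$ is an equivalence on sections over every segment. By proper base change it is an equivalence on sections over $J\times R\times C'$, both for $C'=C$ and for $C'=C\cap\{\beta>0\}$. Both choices of $C'$ are contractible, so both sides of (4.1) equal $\Gamma(R,B\mathcal P')$. Thus $p_*\mathcal G$ is locally constant.

Now let $\Delta\subseteq\mathcal B$ be a small closed ball. The pair $(M_\Delta,\partial M_\Delta)$ is a trivial bundle over $\Delta$, so the fundamental classes of the fibres define a single class in its relative homology. There is no homology above degree $2d$, so the space of cycles representing this class is contractible. Construction 2.1.1 gives an isotropic structure on
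$$\Gamma(M_\Delta,\mathcal G)\to\Gamma(\partial M_\Delta,\mathcal G).$$
By naturality, restriction to any fibre identifies it with the Lagrangian structure of Theorem A, compatibly with shrinking $\Delta$. ∎

# Chapter 5. Symplectic Leaves

The leaves come from extending $\mathcal G$ across the centres of the halos. In §5.1 we do this for semisimple formal monodromy. We then split the Stokes filtration compatibly with the formal monodromy in §5.2, and use this in §5.3 to reduce the general case to the semisimple one.

## 5.1. Filling the Halos

Let $E$ be a $\mathbb C$-point of $\mathrm{St}(X,\Theta)$. Its automorphisms form a constructible sheaf of algebraic groups $\mathcal A$ on $X^\circ$, with $\mathcal G\simeq B\mathcal A$. Write $\mathfrak a$ for the Lie algebra of $\mathcal A$.

In the $i$th halo we have $z_i=0$, and the roots present have $m_i(\alpha)=0$. Their phases are independent of $v_i$, so $\mathcal G$ is locally constant in the $v_i$-direction. Transport around the circle gives an automorphism $\lambda_i$ of $\mathcal A$ on this halo. These automorphisms commute where the halos overlap.

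Call $y$ *generic of type $S$* if $A(y)=I(\pi(y))=S$. At such a point $\mathcal A_y$ is connected reductive.

**Definition 5.1.1.** We say $E$ has *semisimple formal monodromy* if, for each $i$, $\lambda_i$ acts semisimply on $\mathfrak a_y$ at the generic points of type $\{i\}$.

**Construction 5.1.2.** Let $j:X^\circ\to X^+$ be the inclusion. The underived direct image $j_*\mathcal A$ is a constructible sheaf of algebraic groups, since its stalks are finite limits of stalks of $\mathcal A$. Its Lie algebra is $j_*\mathfrak a$, which carries an invariant form with values in $j_*\mathbb C=\mathbb C$. Thus
$$\mathcal G_E=B(j_*\mathcal A)$$
is a $2$-presymplectic extension of $\mathcal G$ to $X^+$.

**Proposition 5.1.3.** *If $E$ has semisimple formal monodromy, or if $D$ is smooth, then $\mathcal G_E$ is non-degenerate.*

*Proof.* We must show that $j_*\mathfrak a$ is self-dual near a point $y\notin X^\circ$. Let $S=\{i:v_i(y)=0\}$. A neighbourhood of $y$ is $\mathbb D^S\times V$, where the $v_i$ are coordinates on the discs. On $(\mathbb D^*)^S\times V$ the sheaf $\mathfrak a$ is locally pulled back from $V$. It is therefore given by a sheaf $\mathfrak b$ on $V$ with commuting automorphisms $\lambda_i$, $i\in S$, preserving the pairing. By Proposition 3.3.1, $\mathfrak b$ is self-dual.

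If $D$ is smooth, $\mathfrak b$ is constant. The claim is then the duality for direct images of local systems on a punctured disc (A3).

In the other case we first show that $\lambda_i$ is semisimple on every stalk in the $i$th halo. Given $y_1$ there, rescale the $v_k$ with $k\ne i$ to length one, obtaining $y_2$. Let $y_3$ be a generic point of type $\{i\}$ near $y_2$. By Definition 3.2.4, the generization maps are a surjection and an injection
$$\mathfrak a_{y_1}\twoheadleftarrow\mathfrak a_{y_2}\hookrightarrow\mathfrak a_{y_3}.$$
Both commute with $\lambda_i$, which proves the assertion.

Hence $\mathfrak b=\bigoplus_\chi\mathfrak b_\chi$ decomposes into joint eigensheaves, with $\mathfrak b_\chi$ dual to $\mathfrak b_{\chi^{-1}}$. Let $\mathbb C_{\chi_i}$ be the rank one local system on $\mathbb D^*$ with monodromy $\chi_i$. Then
$$j_*\mathfrak a=\bigoplus_\chi\Big(\boxtimes_{i\in S}\,j_*\mathbb C_{\chi_i}\Big)\boxtimes\mathfrak b_\chi,$$
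and this is self-dual by (A3). ∎

*Proof of Theorem C.* Cut $X^+$ along $\partial M$ into $M$ and $M'=\{\min|v_i|\le\frac12\}$. Put $\Lambda_E=\Gamma(M',\mathcal G_E)$. By Theorem 2.2.2 and Proposition 5.1.3, the map $\Lambda_E\to\partial\mathrm{St}(X,\Theta)$ is Lagrangian for the opposite form, and we negate its Lagrangian structure. The sheaf property gives
$$\Gamma(X^+,\mathcal G_E)\simeq\mathrm{St}(X,\Theta)\times_{\partial\mathrm{St}(X,\Theta)}\Lambda_E,$$
which is symplectic by (A1).

Its $\mathbb C$-points are the $j_*\mathcal A$-torsors. These are the sections of $\mathcal G$ that are isomorphic to $E$ on a punctured neighbourhood of each point of $X^+\smallsetminus X^\circ$. This is the meaning of the last assertion of the theorem. ∎

## 5.2. Canonical Splittings

From now on $\Theta$ has zero weights and $E$ is arbitrary. For $\theta\in\widetilde X$ over $x$ and $S\subseteq I(x)$, let $\theta_S$ be obtained from $\theta$ by halving $v_i$ for $i\in S$. Generization gives surjections $\mathcal A_\theta\to\mathcal A_{\theta_S}$, and $\mathcal A_{\theta_{I(x)}}$ is the reductive quotient of $\mathcal A_\theta$.

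The next lemma adapts the canonical Stokes gradings on curves [B21].

**Lemma 5.2.1.** *There is a Levi subgroup $H_\theta\subseteq\mathcal A_\theta$ whose image in $\mathcal A_{\theta_S}$ is stable under $\lambda_i$ whenever $i\in S\subseteq I(x)$.*

*Proof.* Pull back to the line $\tau\mapsto(\vartheta_i+\tau)_{i\in I(x)}$ through $\theta$, and choose a representative on it, so that $\mathcal G=B\mathcal P$. Define the *level* of $\alpha$ to be $k(\alpha)=\sum_im_i(\alpha)$. Then
$$c_\alpha(\tau)=c_\alpha(0)\,e^{-\sqrt{-1}\,k(\alpha)\tau}.$$

Let $k_1>\dots>k_n$ be the positive levels. Let $H^\nu$ be generated by $T$ and the roots of level $<k_\nu$, and let $U^\nu$ be generated by the present roots of level $k_\nu$. Put $\mathcal P^0=\mathcal P$ and $\mathcal P^\nu=\mathcal P\cap H^\nu$. By Lemma 3.2.3, $H^\nu$ is reductive and normalizes $U^\nu$, and
$$\mathcal P^{\nu-1}=\mathcal P^\nu\ltimes U^\nu=(H^\nu\ltimes U^\nu)\times_{H^\nu}\mathcal P^\nu .$$

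Choose a closed interval $J_\nu\ni0$ of length $\pi/k_\nu$, with no $\mathrm{Re}\,c_\alpha$ vanishing at its endpoints. For a root of level $k_\nu$, the function $\mathrm{Re}\,c_\alpha$ changes sign exactly once on $J_\nu$. Lemma 4.1.1 gives $\Gamma(J_\nu,B(H^\nu\ltimes U^\nu))\simeq BH^\nu$. By the displayed fibre product, the quotient map
$$\Gamma(J_\nu,B\mathcal P^{\nu-1})\to\Gamma(J_\nu,B\mathcal P^\nu)$$
is therefore an equivalence.

Let $E^\nu$ be the $\mathcal P^\nu$-torsor on the whole line obtained from $E$ by the quotient maps. Over $J_\nu$ there is then a unique isomorphism, lifting the identity of $E^\nu$, between $E^{\nu-1}$ and the torsor induced from $E^\nu$ by the inclusion. It splits $\mathrm{Aut}(E^{\nu-1})_0\to\mathrm{Aut}(E^\nu)_0$. The composite of these splittings defines $H_\theta$.

The same procedure, with the same intervals, applies to the line through $\theta_S$, where the roots with $S(\alpha)\cap S\ne\emptyset$ are absent. By uniqueness it commutes with the projection deleting these roots, with changes of representative, and with isomorphisms of torsors. For $i\in S$, the automorphism $\lambda_i$ is induced by a change of representative and an isomorphism of torsors along this whole line. It therefore preserves the image of $H_\theta$. ∎

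Let $y$ be generic of type $S$. For $i\in S$, the automorphism $\lambda_i$ acts on the centre of $\mathfrak a_y$ through a Weyl group element, and so with finite order. Its unipotent part is thus $\exp(\mathrm{ad}\,N_i)$ for a unique nilpotent $N_i\in[\mathfrak a_y,\mathfrak a_y]$. The $N_i$ commute.

**Corollary 5.2.2.** *Let $y$ be generic of type $S$ and near $\theta_S$, so that generization embeds $H_\theta$ in $\mathcal A_y$ as a Levi subgroup. For $i\in S$, the element $N_i$ at $y$ lies in $\mathrm{Lie}\,H_\theta$. Under $H_\theta\cong\mathcal A_{\theta_{I(x)}}$ it corresponds to the element $N_i$ at $\theta_{I(x)}$.*

*Proof.* By Lemma 5.2.1, $\lambda_i$ preserves $\mathrm{Lie}\,H_\theta$. Hence so does $\mathrm{ad}\,N_i$, and a Levi subalgebra is its own normalizer. The second claim follows from the uniqueness of $N_i$, since generization commutes with $\lambda_i$. ∎

## 5.3. Removing Strictness

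We want to filter $E$ along each component so that $N_i$ vanishes on the associated graded. Three or more filtrations need not have a common splitting, and this is why we blow up. The blow-up is chosen using a piecewise linear map to the vector building $\mathfrak B(H)$ of (A5), a device familiar from toric bundles [KM].

**Lemma 5.3.1.** *To commuting nilpotent elements $(N_i)_{i\in S}$ in the Lie algebra of a connected reductive group $H$ one can assign a map $\varphi:\mathbb R_{\ge0}^S\to\mathfrak B(H)$ such that:*

1. *$\varphi$ is natural for norm-preserving isomorphisms, for passing to a subtuple, and for passing to a Levi subgroup whose Lie algebra contains the tuple;*
2. *$N_i\in\mathfrak h_{>0}(\varphi(\rho))$ whenever $\rho_i>0$;*
3. *$\mathbb R^S_{\ge0}$ is a finite union of rational polyhedral cones, each mapped linearly into a closed chamber.*

*Proof.* For $S'\subseteq S$ the tuple $(N_i)_{i\in S'}$ lies in the nilradical of a Borel subalgebra. By (A5) there is a unique $b_{S'}$ of least norm with $N_i\in\mathfrak h_{\ge1}(b_{S'})$ for all $i\in S'$.

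Uniqueness shows that $b_{S'}$ is fixed by the centralizer of this subtuple. In particular $N_i\in\mathfrak h_{\ge0}(b_{S'})$ for every $i\in S$. If the subtuple lies in a Levi subalgebra, then $b_{S'}$ is fixed by the connected centre of the Levi subgroup. It therefore lies in the building of that subgroup, and has least norm there too.

Write $\rho=\sum_\nu a_\nu\mathbf 1_{S_\nu}$, with $S_1\subsetneq\dots\subsetneq S_k$ non-empty and all $a_\nu>0$. Put
$$\varphi(\rho)=\big(\cdots(a_1b_{S_1}+a_2b_{S_2})+\cdots\big)+a_kb_{S_k}.$$
Property (1) follows from the preceding paragraph. Property (2) follows from (A5), since $S_k$ is the support of $\rho$.

For (3), fix the chain and argue by induction on its length. Suppose the partial sum is a rational linear map from a cone into a closed chamber. This chamber lies in a common apartment with $b_{S_k}$, so the next sum is a rational linear map into that apartment. Subdivide by the preimages of its root hyperplanes. ∎

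*Proof of Theorem D.*

*Step 1: the modification.* Apply Lemma 5.3.1 at the generic points of each type $S$. By naturality, each $\varphi(\rho)$ is invariant under parallel transport. The cones in (3) can be chosen to depend only on the connected component of the set of such points, and there are finitely many components. Choose a smooth rational subdivision $\Sigma$ of $\mathbb R^I_{\ge0}$ refining all these cones.

Let $g:X'\to X$ be the associated toroidal modification [KKMS]. Its boundary divisors $D'_\rho$ are indexed by the primitive generators $\rho$ of the rays of $\Sigma$. Locally $z_i$ is $\prod_\rho(z'_\rho)^{\rho_i}$ times a unit. So $g^*\Theta$ is good, with the same phases, and $\alpha$ has a pole along $D'_\rho$ exactly when $S(\alpha)$ meets $\mathrm{supp}\,\rho$. On the real blow-ups, the sheaf of $g^*\Theta$ is thus the pullback of $\mathcal G$ along $\widetilde g:\widetilde X'\to\widetilde X$.

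The map $\widetilde g$ is a proper map of manifolds with boundary, and is the identity on the interiors. Small neighbourhoods therefore have contractible preimages, and the fibres are contractible. By Remark 3.2.8 and proper base change,
$$\mathrm{St}(X',g^*\Theta)\simeq\mathrm{St}(X,\Theta).$$
Adding weights replaces the groups on $\widetilde X'$ by subgroups. So for any choice of weights there is a forgetful map $\mathrm{St}(X',\Theta')\to\mathrm{St}(X,\Theta)$.

*Step 2: the lift.* Let $\theta'\in\widetilde X'$, with images $\theta\in\widetilde X$ and $x\in X$. The rays $\rho$ whose divisors pass through the image of $\theta'$ in $X'$ span a cone of $\Sigma$ in $\mathbb R^{I(x)}$. For each of them we have the point $\varphi(\rho)$ in the building of $\mathcal A_y$, where $y$ is generic of type $\mathrm{supp}\,\rho$ and near $\theta_{\mathrm{supp}\,\rho}$.

By Corollary 5.2.2 and Lemma 5.3.1(1), all these points come from the single map $\varphi:\mathbb R_{\ge0}^{I(x)}\to\mathfrak B(H_\theta)$. By the choice of $\Sigma$ they lie in one closed chamber. Hence there is a trivialization of $E$ at $\theta$, with representative $Q$, in which each $\varphi(\rho)$ is represented by some $w_\rho\in\mathfrak t_{\mathbb R}$. Put $q'=(g^*Q,(w_\rho))$.

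Consider the subgroup of $P_\theta(Q)$ fixing all the $\varphi(\rho)$. Its Lie algebra is $\mathfrak p_{\theta'}(q')$ by Definition 3.2.4. Each of its components contains an element normalizing $T$. Such an element fixes $Q$ and the $w_\rho$, so it lies in the connected centralizer of $q'$ by (A4). The subgroup is therefore exactly $P_{\theta'}(q')$.

By conjugacy of maximal tori in this subgroup, the $W$-orbit of $q'$ is independent of the trivialization. The trivializations giving $q'$ form a torsor under $P_{\theta'}(q')$. The same trivialization and weights work at points near $\theta'$, because the $\varphi(\rho)$ are invariant under parallel transport. So the orbits define an irregular class $\Theta'$, and the torsors define a lift $E'\in\mathrm{St}(X',\Theta')$ of $E$.

*Step 3: the formal monodromy.* At a generic point of the halo of $D'_\rho$, the automorphism group of $E'$ is the Levi quotient of the stabilizer of $\varphi(\rho)$ in $\mathcal A_y$. Its formal monodromy is induced by $\prod_i\lambda_i^{\rho_i}$. The unipotent part of this product is $\exp(\mathrm{ad}\sum_i\rho_iN_i)$, which acts trivially on the Levi quotient by Lemma 5.3.1(2). Thus $E'$ has semisimple formal monodromy, and Theorem C applies to it.

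*Step 4: the tame case.* Suppose $\Theta=0$, so that $\mathcal G_{E'}=BG$ on $X\smallsetminus D$. For small $\varepsilon>0$, let $M_0$ be the locus where all $|f_i|\ge\varepsilon$. This is a compact manifold with boundary, homotopy equivalent to $X\smallsetminus D$. Cut $X'^+$ along $\partial M_0$, and call the other piece $M_1$. Then
$$\mathrm{Leaf}(E')\simeq\mathrm{Loc}_G(X\smallsetminus D)\times_{\mathrm{Loc}_G(\partial M_0)}\Gamma(M_1,\mathcal G_{E'}).$$
The last factor is Lagrangian by Theorem 2.2.2, and this is the definition of a generalized symplectic leaf in [PT].

Finally, consider the strict transform of $D_i$. The monodromy around it of any point of the leaf lies in a parabolic subgroup, and its image in the Levi quotient is conjugate to that of $E'$. This determines the conjugacy class of its semisimple part. ∎

# Appendix A. Background

**(A1) Shifted symplectic geometry.** An isotropic morphism $L\to Y$ to an $n$-shifted symplectic stack is Lagrangian if the induced map $\mathbb T_{L/Y}\to\mathbb L_L[n-1]$ is an equivalence. The fibre product of two Lagrangian morphisms is $(n-1)$-shifted symplectic [PTVV, Theorem 2.9]. A Lagrangian structure on $L\to Y$ induces an $(n-1)$-shifted Poisson structure on $L$, naturally for equivalences [MS].

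**(A2) Sheaves.** Constructible sheaves of spaces on a polyhedron are the same as functors on its face poset [HA, Appendix A]. For a proper map of locally compact Hausdorff spaces, the stalks of a direct image are the sections over the fibres [HTT, §7.3.1]. A proper subanalytic map is trivial over the strata of a stratification of its target, compatibly with any finite collection of subanalytic subsets (Hardt triviality, [vdD]). So it preserves constructibility. We apply these facts to sheaves of stacks by evaluating on derived affine schemes.

**(A3) Duality** [KS]. If $\mathcal F\otimes\mathcal F'\to\mathbb C$ is perfect on the interior of a compact oriented $n$-manifold, then $R\Gamma_c(\mathcal F)\otimes R\Gamma(\mathcal F')\to\mathbb C[-n]$ is perfect. External products of perfect pairings of constructible complexes are perfect. For a local system $\mathcal L$ on a punctured disc, the pairing of the underived direct images $j_*\mathcal L$ and $j_*\mathcal L^\vee$ is perfect.

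**(A4) Stabilizers** [Ste]. The pointwise stabilizer in $W$ of a subset of $\mathfrak t$ is generated by the reflections in the roots vanishing on that subset.

**(A5) Buildings.** The vector building $\mathfrak B(H)$ is the set of real cocharacters $\mu$ of $H$, modulo conjugation of $\mu$ by its parabolic subgroup. A point $b$ determines a filtration $\mathfrak h_{\ge a}(b)$ of $\mathfrak h$. Any two closed chambers lie in a common apartment. The sum $b+b'$, formed in a common apartment, does not depend on that apartment, and
$$\mathfrak h_{\ge a}(b)\cap\mathfrak h_{\ge a'}(b')\subseteq\mathfrak h_{\ge a+a'}(b+b').$$
We use the norm induced by a fixed rational $W$-invariant inner product on the cocharacters of $T$. If a vector in a representation $V$ of $H$ lies in $V_{\ge1}(b)$ for some $b$, then there is a unique such $b$ of least norm, and it is rational [Kem].
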